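\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{{\rm U}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Jac}{{\rm Jac}}
\newcommand{\Wh}{{\rm Wh}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\B}{\mathcal B}
\newcommand{\op}{{\boldsymbol(}}
\newcommand{\cl}{{\boldsymbol)}}
\newcommand{\br}{{\boldsymbol[}}
\newcommand{\bl}{{\bullet}}
\newcommand{\wh}{{\circ}}

\title[Restriction of arbitrary representations]{Restrictions of arbitrary representations of $p$-adic unitary groups: the tempered quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $k/k_0$ be a quadratic extension of $p$-adic fields, and let $\pi$ and $\sigma$ be irreducible representations of a relevant pair of unitary groups $\U(V)$ and $\U(W)$, with Langlands parameters $M$ and $N$. The Bessel multiplicity $m(\pi,\sigma)$ is $0$ or $1$ ([AGRS], [GGP1]), and the restriction problem is to decide which. For generic parameters, Gan, Gross and Prasad predicted an answer in terms of symplectic root numbers [GGP1], and tested it in depth zero and in low rank [GGP2]. Their conjecture is now a theorem ([BP], [GI]).

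For other parameters, the argument of M{\oe}glin and Waldspurger [MW] shows that the condition on root numbers is still necessary. It is not sufficient: in the last section of [GGP2], for example, the stable supercuspidal representations of $\U(3)$ have no one dimensional quotient on $\U(2)$. For parameters of Arthur type a second condition, relevance, was proposed in [GGP3]. Chen, Chong and Wang [CCW] have recently proved that it is sufficient, and have shown by examples that it is not necessary. For general linear groups the problem is solved for all irreducible representations by Chan [Ch]; see also [Pa]. For unitary groups of arbitrary rank we know of no criterion in the literature beyond generic parameters and those of Arthur type.

In this paper we solve the problem in closed form when $\pi$ is an {\em arbitrary} irreducible representation, in the following cases:
\begin{enumerate}[(i)]
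\item $\sigma$ is any discrete series representation, or more generally is tempered of good parity;
\item $\sigma$ is any tempered representation, and $\pi$ has good parity.
\end{enumerate}
The corank is arbitrary, and $\pi$ may live on the larger or on the smaller group. In particular, we determine all the discrete series quotients of the restriction to $\U(n)$ of any irreducible representation of $\U(n+1)$.

The answer is Theorem \ref{T:main}. One writes the non-tempered segments of $M$ as parentheses on a line, and marks on the same line the summands of $N$. A tempered summand of $M$ lying under a segment is read as the two symbols $\cl\,\op$. The main condition is then that {\em every interval contains at least as many summands of $N$ as matched pairs of parentheses}.

The proof rests on an inequality between the Jacquet modules of $\pi$ and $\sigma$, which holds for every irreducible pair with $m(\pi,\sigma)=1$ (Theorem \ref{T:ineq}). In the case of equality one can shorten a segment without changing the multiplicity. A combinatorial argument brings any parameter to a form where the answer can be read off. We use the Mackey theory of [GGP1] and [MW], and the derivatives of [J] and [AM]. Two of our devices, removing a cuspidal exponent which is as small as possible and excluding constituents by their root numbers, also appear in [CCW].

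We do not settle the whole restriction problem. We leave open the case where both representations are non-tempered, and the case where neither has good parity.

\section{Parameters and words}\label{S:words}

Fix a hermitian line $L$. A pair $(V,W)$ is relevant if $V$ and $W\oplus L$ lie in the same Witt tower. For smooth representations $\Pi$ and $\Sigma$ of $\U(V)$ and $\U(W)$, put
\[ \B(\Pi,\Sigma)=(\Pi\otimes\Sigma\otimes\nu^{-1})_H,\qquad m(\Pi,\Sigma)=\dim\B(\Pi,\Sigma), \]
where $(H,\nu)$ is the Bessel datum of [GGP1, \S 12]. A linear form on $\B(\Pi,\Sigma)$ is called a functional, and the pair is {\em distinguished} if $m\neq0$.

For a representation $\tau$ of $\GL_d(k)$, let $\tau^*$ be its conjugate dual and $\tau_s=\tau|\det|^s$. If $\rho$ is unitary cuspidal, the segment $[l,b]_\rho$ is the generic quotient of $\rho_l\times\rho_{l+1}\times\cdots\times\rho_b$ [Z]. Its exponent is $(l+b)/2$. We identify it with its parameter, so that $[-e,e]_\rho=\rho\otimes S_{2e+1}$. Write
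\[ M=G\oplus M_0\oplus G^*, \]
with $M_0$ tempered and $G$ a sum of segments of positive exponent. A member $\pi$ of the Vogan packet is given by a character $\chi$ of $A_M=A_{M_0}$, that is, by a tempered $\pi_0$ with parameter $M_0$. We call $G$ {\em generic} if its segments are pairwise unlinked. Their product, also denoted $G$, is then irreducible, and $\pi=L(G,\pi_0)$ is the unique irreducible quotient of $G\rtimes\pi_0$ and the unique irreducible submodule of $G^*\rtimes\pi_0$.

For $\rho\cong\rho^*$, let $\Lambda_\rho$ be the coset of $\Z$ in $\frac12\Z$ containing those $x$ for which $\rho\otimes S_{2x+1}$ has the sign of $M$. A segment $[l,b]_\rho$ is {\em good} if $\rho\cong\rho^*$ and $b\in\Lambda_\rho$, and $M$ has {\em good parity} if all its segments are good. The other segments make up
\[ M_{\rm bad}=\bigoplus_i(\delta_i\oplus\delta_i^*). \]
This is a generic parameter precisely when no $\delta_i$ is linked to $\delta_j$ or $\delta_j^*$ for $j\ne i$.

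We work with one $\rho\cong\rho^*$ at a time. {\em On the side of $\sigma$ and $N$, the symbol $\rho$ is always to be read as $\rho^\vee$.} The good coset on that side is $\Lambda_\rho+\frac12$. Let $n_x(\pi)=n_{-x}(\pi)$ be the number of segments of $M$ containing $\rho_x$, and put
\[ c_x(\pi)=n_x(\pi)-n_{x+1}(\pi),\qquad\text{so that}\quad c_{-x}=-c_{x-1}. \]

Let $\Jac_x$ be the part of the Jacquet functor which strips off $\rho_x$. Let $\varepsilon_x(\pi)$ be the largest $r$ with $\Jac_x^{\,r}\pi\ne0$. If $x\neq0$ and $r=\varepsilon_x(\pi)$, then $\pi$ is the socle of $\rho_x^{\times r}\rtimes D_x\pi$, and the cosocle of $\rho_{-x}^{\times r}\rtimes D_x\pi$, for a unique irreducible $D_x\pi$. It occurs there once, and all other constituents have $\varepsilon_x<r$. If $r=1$ then $\Jac_x\pi=D_x\pi$. These are formal consequences of the geometric lemma ([J, Lemma 3.1.3], [AM, \S 3]).

We use the Langlands--Vogan parameterization ([Mok], [KMSW], [CZ]), normalized as in [GGP1], and the following known facts.

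\begin{enumerate}[(P1)]
\item A tempered pair is distinguished if and only if it corresponds to the {\em distinguished character} of $A_M\times A_N$. This takes the value $\epsilon(M_i\otimes N,\psi)$ on a summand $M_i$ of $M$, and $\epsilon(M\otimes N_j,\psi)$ on a summand $N_j$ of $N$ [BP].

\item The infinitesimal character of $M$, and hence the numbers $n_x$, are compatible with parabolic induction. Let $A(s):\rho_s\rtimes\pi\to\rho_{-s}\rtimes\pi$ be the standard intertwining operator. By the formula for the Plancherel measure, the scalar $A(-s)A(s)$ has order $c_{x-1}(\pi)-c_x(\pi)$ at $s=x\in\Lambda_\rho$, $x\geq1$ ([M], [GI]).

\item Let $\pi$ be tempered and $0<x\in\Lambda_\rho$. Then $\Jac_x\pi=0$ if $\rho\otimes S_{2x+1}$ does not occur in $M$. Suppose that it occurs once. If $\rho\otimes S_{2x-1}$ occurs with the opposite value of $\chi$, then $\Jac_x\pi=0$. Otherwise $\Jac_x\pi$ is the tempered representation obtained by replacing $S_{2x+1}$ by $S_{2x-1}$ and keeping the values of $\chi$. Here $\rho\otimes S_0$ is deemed to occur, with value $+1$ ([M], [MR, \S 3.4]; see also [AGIKMS, Appendix C]).

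\item If $\pi$ is cuspidal, there is $0\le s_0\in\Lambda_\rho$ such that the $\rho\otimes S_{2x+1}$ in $M$ are those with $x\in\Lambda_\rho$ and $0\le x<s_0$. Each occurs once, and $\chi$ alternates on them, $S_0$ included. For $s>0$, the representation $\rho_s\rtimes\pi$ is reducible only at $s=s_0$ ([M], [MR]).
\end{enumerate}

\begin{lemma}\label{L:sign}
For $N$ tempered and $M$ arbitrary, the distinguished character satisfies
\[ \chi(\rho^\vee\otimes S_b)=\kappa^b\,(-1)^{\sum_a\min(a,b)}, \]
where the sum is over the summands $\rho\otimes S_a$ of $M$, and $\kappa=\pm1$ depends only on $\rho$ and the infinitesimal character of $M$. The same holds with $M$ and $N$ exchanged.
\end{lemma}

\begin{proof}
A summand $P\oplus P^*$ of $M$ contributes $1$ [GGP1, \S 5]. A summand $\rho'\otimes S_a$ with $\rho'\cong\rho'^*$ contributes $\epsilon(\rho'\otimes\rho^\vee,\psi)^{ab}D^{ab-\min(a,b)}$. Here $D$ is the determinant of $-{\rm Frob}$ on the inertia invariants of $\rho'\otimes\rho^\vee$, which is $-1$ if $\rho'\cong\rho$ and $1$ otherwise. For each $\rho'$, the parity of $\sum a$ depends only on the infinitesimal character.
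\end{proof}

Note that $\min(a,b+2)-\min(a,b)$ is odd exactly when $a=b+1$.

Suppose now that $G$ is generic and $N$ is tempered. We place letters at {\em sites} in $\frac12\Z$, as follows.
\begin{itemize}
\item A good segment $[l,b]_\rho$ of $G$ gives a letter $\cl$ at $b$. It also gives a letter $\op$ at $-l$ if $l\le\frac12$, or a letter $\br$ at $l-1$ if $l\geq1$.
\item A good summand $[-e,e]_\rho$ of $M_0$ gives a letter $\bl$ at $e$.
\item A good summand $[-e,e]_{\rho^\vee}$ of $N$ gives a letter $\wh$ at $e$.
\end{itemize}
Letters at the same site are put in the order $\cl$, $\br$, $\bl$, $\op$. Reading from left to right, we obtain the {\em word} $w_\rho(M,N)$. For $x\geq0$, the number $c_x$ counts the letters at $x$, with each $\br$ counted as $-1$.

Since $G$ is generic, its segments can be recovered from the letters. The letters $\br$ are paired with letters $\cl$ in the usual nested way, and the $i$-th remaining $\cl$ is paired with the $i$-th $\op$, which precedes it. The stretch of the word between two paired letters is an {\em arc}. Conversely, any string of letters admitting such a pairing is a word, and any placement of its letters at sites, respecting their order and cosets, is a {\em realization} of it, provided that no $\cl$ shares a site with a $\br$. A letter $\bl$ is {\em covered} if it lies inside an arc, or equivalently if its segment is linked to a segment of $G$.

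Let $u$ be a {\em factor} of the word, that is, a block of consecutive letters. Erase from $u$ each $\br$, together with its partner if that lies in $u$. Erase the letters $\wh$ and the uncovered $\bl$, and replace each covered $\bl$ by $\cl\,\op$. What remains is a string of parentheses. Let $\mu(u)$ be the number of its matched pairs, in the usual nested sense, and let $|u|_\wh$ be the number of letters $\wh$ in $u$. The word is {\em admissible} if
\[ |u|_\wh\geq\mu(u)\qquad\text{for every factor $u$.} \]

\begin{thm}\label{T:main}
Let $\pi$ be any irreducible representation of $\U(V)$, and let $\sigma$ be an irreducible tempered representation of $\U(W)$. Assume that at least one of their parameters $M$ and $N$ has good parity. Then $m(\pi,\sigma)=1$ if and only if the following three conditions hold:
\begin{enumerate}[(i)]
\item $(\pi,\sigma)$ corresponds to the distinguished character;
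\item $G$ and $M_{\rm bad}$ are generic;
\item the word $w_\rho(M,N)$ is admissible for every $\rho$.
\end{enumerate}
\end{thm}

\noindent{\bf Examples:} (a) Let $G$ consist of $r$ copies of the good segment $(\rho\otimes S_a)_{1/2}$. Condition (iii) says that $N$ contains $r$ copies of $\rho^\vee\otimes S_a$. This is relevance, and for $r=a=1$ it includes the case of [GGP2] quoted above.

(b) The trivial representation of $\U(3)$ and the Steinberg parameter of $\U(2)$ give the admissible word $\br\,\bl\,\wh\,\cl$. This is the first counterexample of [CCW] to the necessity of relevance.

(c) Let $G$ consist of $r$ copies of a good $[-a,b]_\rho$ with $0\le a<b$, and suppose that $t$ letters $\bl$ lie between $a$ and $b$. Then (iii) says that each of the $t+1$ gaps contains a $\wh$, and that together they contain at least $r+t$.

\section{Mackey theory}

In this section, all representations have finite length, or are algebraic families of unramified twists of such. We write $\tau^{(i)}$ for the Bernstein--Zelevinsky derivatives [BZ] of a representation of $\GL_d(k)$, and $\Wh(\tau)=\tau^{(d)}$. Let $r_d$ be the Jacquet functor for the stabilizer of an isotropic $d$-plane. Everything we say holds with the two groups exchanged.

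\begin{prop}\label{P:mackey}
There is a map, natural in $\tau$, $\Pi$ and $\Sigma$,
\[ j_\tau:\Wh(\tau)\otimes\B(\Pi,\Sigma)\longrightarrow\B(\tau\rtimes\Pi,\Sigma), \]
with the following properties.
\begin{enumerate}[(a)]
\item It is an isomorphism if, for $0\le i<d$, no constituent of $(\tau^{(i)}_{1/2})^\vee$ has the cuspidal support of the $\GL$-factor of a constituent of $r_{d-i}(\Sigma)$.
\item If $\tau$ is cuspidal, its cokernel is $\B\bigl(\Pi,(\tau_{1/2}\otimes r_d\Sigma)_{\GL_d}\bigr)$.
\item If $\tau=\tau'\times\tau''$ with $\tau'$ cuspidal, the image of $j_\tau$ lies in the image of the map $j_{\tau'}$ attached to $(\tau''\rtimes\Pi,\Sigma)$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $\tau\rtimes\Pi$ lives on $W\oplus L$. The group $\U(W)$ has an open orbit on the isotropic $d$-planes, whose complement consists of the planes in $W$. On the open orbit one filters the restriction of $\tau$ to the mirabolic subgroup. By the computation of [GGP1, Theorem 15.1] and [MW, 1.4], this gives a natural filtration of $\tau\rtimes\Pi$ as a $\U(W)$-module. Its bottom piece is $\Wh(\tau)$ tensored with the compact induction of $\Pi$ from the Bessel subgroup, and the inclusion of this piece defines $j_\tau$. The other pieces are of the form $\tau^{(i)}_{1/2}\rtimes\Pi_i$ for $0\le i<d$, where $\Pi_0$ is the restriction of $\Pi$.

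The homology of the $i$-th piece with coefficients in $\Sigma$ is the homology of the Levi subgroup in $\tau^{(i)}_{1/2}\otimes\Pi_i\otimes r_{d-i}\Sigma$. Under the hypothesis of (a) it vanishes in all degrees, by the action of the Bernstein center. If $\tau$ is cuspidal, only $i=0$ occurs, which gives (b). For (c), restrict sections of $\tau'\times\tau''$ to the closed mirabolic orbit. The resulting quotient has no Whittaker functional, so the bottom piece maps to zero in it.

Next, let $\xi$ and $\xi'$ denote auxiliary irreducible generic representations, supported in inertial classes unrelated to everything else in sight. We claim that $\B(\xi\rtimes\Pi,\Sigma)\cong\B(\Pi,\Sigma)$ naturally in every corank, and argue by induction on the dimension $n$ of the space carrying $\xi\rtimes\Pi$. If $n\le\dim W+1$, the case just treated identifies both sides with $\B(\xi'\times\xi\rtimes\Pi,\Sigma)$ for a suitable $\xi'$. Otherwise, choose $\xi'$ with $\xi'\rtimes\Sigma$ in dimension $n-1$. Then
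\[ \B(\xi\rtimes\Pi,\Sigma)\cong\B(\xi\rtimes\Pi,\xi'\rtimes\Sigma)\cong\B(\Pi,\xi'\rtimes\Sigma)\cong\B(\Pi,\Sigma), \]
the outer isomorphisms coming from the induction. Replacing $(\Pi,\Sigma)$ by a suitable $(\xi\rtimes\Pi,\xi'\rtimes\Sigma)$ now reduces the proposition to the first case.
\end{proof}

For $\tau$ cuspidal, the kernel and cokernel of $j_{\tau_s}$ are killed by a nonzero regular function of the twist. Hence a functional $\ell$ on $(\Pi,\Sigma)$ extends uniquely to a rational family $\ell_s$ of functionals on $(\tau_s\rtimes\Pi,\Sigma)$. If $\ell\ne0$ this family has no zeros, and its poles are bounded by the annihilator of the cokernel.

\begin{cor}\label{C:mackey}
\begin{enumerate}[(a)]
\item If $(\Pi,\Sigma)$ is distinguished, so is $(\rho_{-x}\rtimes\Pi,\Sigma)$.
\item If $(\rho_{-x}\rtimes\Pi,\Sigma)$ is distinguished, so is at least one of $(\Pi,\Sigma)$ and $(\Pi,\Jac_{x-1/2}\Sigma)$.
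\item If $\sigma$ is tempered and $\tau$ is a subquotient of a product of segments of exponent $\geq0$, then $j_\tau$ is an isomorphism for $(\Pi,\sigma)$.
\item Let $\sigma$ be tempered, $\delta=[-x,b]_\rho$ and $\delta'=[-x+1,b]_\rho$, with $0<x\le b$. Then the following composite is surjective:
\[ \B(\delta'\rtimes\Pi,\sigma)\xrightarrow{\ j\ }\B(\rho_{-x}\times\delta'\rtimes\Pi,\sigma)\longrightarrow\B(\delta\rtimes\Pi,\sigma). \]
\end{enumerate}
\end{cor}

\begin{proof}
For (a), take the leading term of $\ell_s$ at $s=-x$. Part (b) is Proposition \ref{P:mackey}(b). In (c), the constituents of $\tau^{(i)}_{1/2}$ have positive exponent, so Casselman's criterion gives the hypothesis of Proposition \ref{P:mackey}(a). Part (d) follows from (c), from naturality applied to $\rho_{-x}\times\delta'\to\delta$, and from Proposition \ref{P:mackey}(c).
\end{proof}

\begin{lemma}\label{L:delete}
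Let $\sigma$ be tempered, and suppose that $(L(G,\pi_0),\sigma)$ is distinguished, with $G$ generic.
\begin{enumerate}[(a)]
\item Suppose that $G$ is a quotient of $\delta\times G_1$, where $G_1$ is generic, and $\delta$ and the segments of $G_1$ have positive exponents. Then $L(G,\pi_0)$ is a quotient of $\delta\rtimes L(G_1,\pi_0)$, and $(L(G_1,\pi_0),\sigma)$ is distinguished.
\item If $\pi_0\subset\delta\rtimes\pi_0'$ with $\delta$ of exponent $0$ and $\pi_0'$ tempered, then $\delta$ is linked to no segment of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The representation $L(G,\pi_0)$ is the image of the standard intertwining operator on $G\rtimes\pi_0$, and this operator is natural in $G$. On $(\delta\times G_1)\rtimes\pi_0$ it is a product of convergent operators, the first of which is induced from the operator on $G_1\rtimes\pi_0$. This gives the first assertion of (a), without any hypothesis on $\sigma$, and Corollary \ref{C:mackey}(c) gives the second.

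In (b), the first factor is $G\times\delta\to\delta\times G$. If $\delta$ is linked to a segment of $G$, its image $\tau$ is not generic. So $m(\tau\rtimes\pi_0',\sigma)=0$ by Corollary \ref{C:mackey}(c), a contradiction.
\end{proof}

\section{An inequality for Jacquet modules}

In this section $\pi$ and $\sigma$ are arbitrary irreducible representations, and
\[ x\in\Lambda_\rho,\qquad x\ne0,-\tfrac12. \]
If $\ell$ is a nonzero functional on $(\pi,\sigma)$, multiplicity one gives a rational function $\Gamma$ with
\[ \ell_{-s}\circ A(s)=\Gamma(s)\,\ell_s. \]
This is a local coefficient of the kind introduced in [FG]. We need only its zeros and poles.

\begin{prop}\label{P:gamma}
We have $\ord_{s=-x}\,\Gamma(s)=c_{x-1/2}(\sigma)-c_x(\pi)$.
\end{prop}

\begin{proof}
{\em The cuspidal case.} Let $\pi$ and $\sigma$ be cuspidal, and let $s_0$ be as in (P4). By (P1), (P4) and Lemma \ref{L:sign}, there is one $\wh$ at $y-\frac12$ for each $y\in\Lambda_\rho$ with $0<y<s_0$, and none for $y>s_0$. Let $t\in\{0,1\}$ be the number of $\wh$ at $s_0-\frac12$. The right hand side is then $t$ at $x=s_0$, is $1-t$ at $x=-s_0$, and is $0$ elsewhere.

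The family $\ell_s$ has no zeros or poles. For real $s\ne0$ the operator $A(s)$ is regular, and it is invertible except at $\pm s_0$. If $s_0>0$, then $A(-s)A(s)$ has a simple zero at $s_0$, so exactly one of $\Gamma(\pm s_0)$ vanishes, to first order. The image of $A(-s_0)$ is the discrete series $\pi^+\subset\rho_{s_0}\rtimes\pi$. As $\sigma$ is projective, $\B(-,\sigma)$ is exact. Hence $\Gamma(-s_0)\neq0$ if and only if $(\pi^+,\sigma)$ is distinguished. By (P1), (P3) and Lemma \ref{L:sign}, this happens if and only if $t=0$.

{\em Passage to a family.} In general, among the cuspidal $\xi$ which can be stripped off $\pi$ or $\sigma$, choose one of smallest exponent. Say it comes from $\pi$. Then $\pi$ is a quotient of $\xi^*\rtimes\pi'$ with $\pi'$ irreducible, and $j_{\xi^*}$ is an isomorphism for $(\pi',\sigma)$ by minimality. Repeating this, we reach a distinguished cuspidal pair $(\pi_c,\sigma_c)$. The functional $\ell$ is obtained from it by successive extensions, each without a pole, and passages to quotients.

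Now twist the representations $\xi^*$ independently, to get families over a torus
\[ \Pi=\tau^1\times\cdots\times\tau^a\rtimes\pi_c,\qquad\Sigma=\eta^1\times\cdots\times\eta^b\rtimes\sigma_c. \]
Generically they are irreducible and $m(\Pi,\Sigma)=1$. Since the coordinate ring is factorial, there is a regular family $\lambda$ of functionals which vanishes on no divisor. It is unique up to a unit, and we call it {\em primitive}. The same applies after inserting $\rho_{\pm s}$ anywhere among the $\tau^i$.

We claim that the primitive functional on $(\rho_s\rtimes\Pi,\Sigma)$ is $P(s)\lambda_s$, where
\[ P(s)=\prod_jL\bigl(s+\tfrac12,\rho\times(\eta^j\oplus\eta^{j*})\bigr)^{-1}. \]
By Proposition \ref{P:mackey}(b), the poles of $\lambda_s$ lie on the reduced divisor $P=0$ and are at most simple. At a general point of this divisor, the cokernel of $j$ is nonzero, while $\rho_s\rtimes\Pi$ and $\Sigma$ are irreducible. By multiplicity one, every functional there kills the image of $j$. So $\lambda_s$ does have a pole, and the claim follows.

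{\em Simple reflections.} The operator $A(s)$ moves $\rho_s$ past the $\tau^i$, reflects it at $\pi_c$, and moves $\rho_{-s}$ back. Each step carries a primitive functional to a rational multiple of a primitive functional. The multiplier has no zero or pole along a divisor where the step is regular and invertible.

Consider the step $\alpha\times\beta\to\beta\times\alpha$, with $\alpha$ and $\beta$ cuspidal. Along $\alpha\cong\beta$ it has a simple pole, with invertible residue. Along $\alpha\cong\beta_{\pm1}$ it is regular, and its product with the reverse step has a simple zero. At a general point of these divisors, Proposition \ref{P:mackey}(a) shows that the functional is carried by the generic constituent of $\alpha\times\beta$. The multiplier therefore vanishes where the image is not generic, namely along $\alpha\cong\beta_1$. So it is $\gamma(0,\alpha\times\beta^\vee)^{-1}$, up to a unit.

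For the reflection at $\pi_c$, only divisors $s={\rm const}$ matter. At their general points the maps $j$ for the $\tau^i$ and $\eta^j$ are isomorphisms, so the multiplier is the function $\Gamma_c$ of the cuspidal pair, up to a unit. Altogether, the local coefficient of $(\Pi,\Sigma)$ is a unit times
\[ \Gamma_c(s)\cdot\frac{\prod_j\gamma\bigl(s+\frac12,\rho\times(\eta^j\oplus\eta^{j*})\bigr)}{\prod_i\gamma\bigl(s,\rho\times(\tau^i\oplus\tau^{i*})^\vee\bigr)}. \]

Keeping $s$ generic, specialize the twists one at a time, in the order in which $\ell$ was built, and pass to the irreducible quotient at each stage. No poles are met, so this formula also gives $\Gamma(s)$. On the real axis, $\gamma(s,\rho\times\rho^\vee)$ has just a simple zero at $0$ and a simple pole at $1$. The proposition now follows from the cuspidal case.
\end{proof}

If $\varepsilon_x(\pi)=0$, then $\rho_x$ can be stripped off $\rho_{-x}\rtimes\pi$ in only one way. So $A(s)$ is regular at $-x$, and the image of $A(-x)$ is the irreducible quotient of $\rho_{-x}\rtimes\pi$.

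\begin{cor}\label{C:gamma}
Suppose that $(\pi,\sigma)$ is distinguished, that $\varepsilon_x(\pi)=0$, and that $\ell_s$ is regular at $s=x$. Then $c_x(\pi)\le c_{x-1/2}(\sigma)$. If equality holds, the irreducible quotient of $\rho_{-x}\rtimes\pi$ forms a distinguished pair with $\sigma$.
\end{cor}

\begin{proof}
The left side of the functional equation is regular at $s=-x$, and $\ell_s$ has no zero, so $\Gamma$ is regular there. If $\Gamma(-x)\ne0$, then $\ell_x\circ A(-x)\neq0$.
\end{proof}

Now put
\[ d_x(\pi,\sigma)=\varepsilon_x(\pi)+\varepsilon_{-x-1/2}(\sigma)-c_x(\pi)+c_{x-1/2}(\sigma). \]
Since $c_{-y}=-c_{y-1}$, we have $d_x(\pi,\sigma)=d_{-x-1/2}(\sigma,\pi)$.

\begin{thm}\label{T:ineq}
\begin{enumerate}[(a)]
\item If $(\pi,\sigma)$ is distinguished, then $d_x(\pi,\sigma)\geq0$.
\item If $d_x(\pi,\sigma)=0$, then $m(\pi,\sigma)=m(D_x\pi,\sigma)$.
\end{enumerate}
\end{thm}

\begin{proof}
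(a) We use induction on $\dim V+\dim W$. If both $\varepsilon$'s vanish, then $\ell_s$ is regular at $x$ and Corollary \ref{C:gamma} applies. By symmetry, we may otherwise assume that $r=\varepsilon_x(\pi)>0$. Then $\pi$ is a quotient of $\rho_{-x}\rtimes\pi'$, where $\varepsilon_x(\pi')=r-1$ and $D_x\pi'=D_x\pi$. By Corollary \ref{C:mackey}(b), either $(\pi',\sigma)$ or $(\pi',\sigma')$ is distinguished, for some constituent $\sigma'$ of $\Jac_{x-1/2}\sigma$. We have
\[ d_x(\pi',\sigma')<d_x(\pi',\sigma)=d_x(\pi,\sigma). \]
Indeed, if $x\ne\frac12$, passing to $\sigma'$ lowers $c_{x-1/2}$ by $1$, and does not raise $\varepsilon_{-x-1/2}$ because $\rho_{x-1/2}\times\rho_{-x-1/2}$ is irreducible. If $x=\frac12$, it lowers $c_0$ by $2$ and raises $\varepsilon_{-1}$ by at most $1$. This completes the induction.

(b) If $(\pi,\sigma)$ is distinguished and $d_x=0$, then (a) excludes $(\pi',\sigma')$. So $(\pi',\sigma)$ is distinguished, and we continue down to $D_x\pi$. Conversely, if $(D_x\pi,\sigma)$ is distinguished, then some constituent of $\rho_{-x}^{\times r}\rtimes D_x\pi$ is distinguished with $\sigma$, by Corollary \ref{C:mackey}(a). Every constituent other than $\pi$ has $d_x<0$.
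\end{proof}

We shall also need a version of (a) for an interval. Let $I=\{p+1,\dots,q\}\subset\Lambda_\rho$ with $p\geq1$. Define the {\em rank} $r_I(\pi)$ as the minimum of
\[ \sum_{x\in I}c_x(\pi')=n_{p+1}(\pi')-n_{q+1}(\pi') \]
over the constituents $\pi'$ of all $\Jac_{x_t}\cdots\Jac_{x_1}\pi$, with $t\ge0$ and $x_i\in I$.

\begin{prop}\label{P:rank}
\begin{enumerate}[(a)]
\item If $x\in I$, then $r_I(D_x\pi)=r_I(\pi)$.
\item We have $r_I(\pi)\geq\sum_{x\in I}\bigl(c_x(\pi)-\varepsilon_x(\pi)\bigr)$.
\item If $(\pi,\sigma)$ is distinguished and $\sigma$ is tempered, then $r_I(\pi)\le\sum_{x\in I}c_{x-1/2}(\sigma)$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $r_I(\pi)=\sum_Ic_x(\pi)-f$, where $f$ is the largest number of times that $p+1$ occurs in a sequence $(x_i)$ which does not kill $\pi$. Part (a) follows, because $\Jac_y(\rho_x\rtimes\Pi)$ is $\rho_x\rtimes\Jac_y\Pi$ for $y\in I$, plus $\Pi$ when $y=x$.

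(b) A sequence realizing $f$ gives a constituent $\tau\otimes\pi'$ of a Jacquet module of $\pi$, with $\tau$ supported on the $\rho_{x_i}$. Embed $\tau$ in the product of its segments, arranged by increasing lower end. The first $f$ of them have the form $[p+1,y]_\rho$, and they commute. So each $y$ occurs among them at most $\varepsilon_y(\pi)$ times.

(c) We prove this, by induction on the dimensions, for all irreducible $\sigma$ with $\Jac_y\sigma=0$ for $y<0$. This condition passes to the constituents of $\Jac_z\sigma$ when $z\geq1$. Take the least half-integer $z$ with $p+1\le z\le q$ such that either $z\in\Lambda_\rho$ and $\Jac_z\pi\ne0$, or $z\notin\Lambda_\rho$ and $\Jac_z\sigma\neq0$. If there is none, Theorem \ref{T:ineq}(a) gives $c_x(\pi)\le c_{x-1/2}(\sigma)$ for all $x\in I$, and we are done.

If $z\notin\Lambda_\rho$, then $\Jac_{z-1/2}\pi=0$. By Corollary \ref{C:mackey}(b), we may replace $\sigma$ by a constituent of $\Jac_z\sigma$, and this changes neither side. If $z\in\Lambda_\rho$, we may replace $\pi$ by a constituent of $\Jac_z\pi$, and possibly $\sigma$ by a constituent of $\Jac_{z-1/2}\sigma$. This does not lower the left side or raise the right side.
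\end{proof}

\section{Moving the letters}\label{S:slide}

In this section we compute a few derivatives. For symplectic and odd orthogonal groups they would be special cases of the formulae of [AM]; we give direct proofs. Throughout, $\pi=L(G,\pi_0)$ with $G$ generic. Until Proposition \ref{P:word} the letters $\wh$ play no role, and each $\bl$ carries a {\em sign}, its value of $\chi$, which it keeps when it is moved.

Apply the geometric lemma to $G^*\rtimes\pi_0$. If the site $x>0$ has at most one $\bl$, we find that $\varepsilon_x(\pi)$ is at most the number of letters other than $\br$ at $x$. For $x\geq1$, $\varepsilon_{-x}(\pi)$ is at most the number of $\br$ at $x-1$. Also, by (P2), for $x\geq1$,
\begin{equation}\label{E:irr}
\varepsilon_x(\pi)=\varepsilon_{-x}(\pi)=0,\ \ c_{x-1}(\pi)=c_x(\pi)\quad\Longrightarrow\quad\rho_x\rtimes\pi\cong\rho_{-x}\rtimes\pi.
\end{equation}

\begin{lemma}\label{L:slide}
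Suppose that the site $x>0$ is empty for $\pi$.
\begin{enumerate}[(a)]
\item Suppose that the last letter at $x-1$ is not $\br$, and let $\pi'$ be obtained by moving it to $x$. Then $\Jac_x\pi'=\pi$ and $\varepsilon_x(\pi')=1$.
\item Suppose that there are $r>0$ letters $\br$ at $x-1$, and let $\pi'$ be obtained by moving the last of them to $x$. Then $\varepsilon_{-x}(\pi)=r$, $\varepsilon_{-x}(\pi')=r-1$, and $D_{-x}\pi=D_{-x}\pi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\varepsilon_x(\pi')\le1$, it suffices by Frobenius reciprocity to embed $\pi'$ in $\rho_x\times G^*\rtimes\pi_0$, or dually to write it as a quotient of $\rho_{-x}\times G\rtimes\pi_0$.

For the letter $\op$, use the surjection $\rho_{-x}\times[-x+1,b]\to[-x,b]$. For $\bl$, (P3) gives $\pi'\subset G^*\times\rho_x\rtimes\pi_0$, and $\rho_x$ commutes with $G^*$ because there is no $\op$ at $x-1$. For $\cl$, the representation $\pi'$ is a quotient of $G\times\rho_x\rtimes\pi_0$. There is no $\bl$ or $\op$ at $x-1$. So we may replace $\rho_x$ by $\rho_{-x}$, by \eqref{E:irr} for $\pi_0$, and then move it past $G$.

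(b) Apply the surjection $\rho_x\times[x+1,b]\to[x,b]$ to all the segments which begin at $x$.
\end{proof}

\begin{lemma}\label{L:blocked}
Suppose that $x\geq1$, and that the sites $x-1$ and $x$ carry one letter each, $X\in\{\op,\bl\}$ and $Y\in\{\cl,\bl\}$ respectively. If both are $\bl$, assume that their signs are opposite. Then $\varepsilon_x(\pi)=0$.
\end{lemma}

\begin{proof}
In $\Jac_x(G^*\rtimes\pi_0)$ at most one term of the geometric lemma survives, the one in which $Y$ moves to $x-1$. It is zero if $X=Y=\bl$, by (P3). Otherwise it is a module $G_1^*\rtimes\pi_1$ of the same kind, with both letters at $x-1$. The one exception is when $X$ and $Y$ belong to the same segment; it is then a direct sum of such modules, with two $\bl$ at $x-1$.

If $\Jac_x\pi\neq0$, it is therefore an $L(G_1,\pi_1)$ with two letters at $x-1$ and none at $x$. A representation is determined by $\varepsilon_x$ and $D_x$, so by Lemma \ref{L:slide}(a), $\pi$ is obtained from it by moving the last letter to $x$. Then $X$ and $Y$ would occur in the order $\cl$, $\bl$, $\op$, with equal signs if both are $\bl$. This is not the case.
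\end{proof}

\begin{lemma}\label{L:pass}
Let $\pi_1$ be as in Lemma \ref{L:blocked}. Let $\pi$ have one more segment $\delta$, which has a letter $\op$ or $\cl$ at $x$ and its other letter at neither $x-1$ nor $x$. Let $\pi'$ be obtained by moving this letter to $x-1$, so that $\delta$ becomes $\delta'$, and assume that the segments remain unlinked. Then $\Jac_x\pi=\pi'$ and $\varepsilon_x(\pi)=1$.
\end{lemma}

\begin{proof}
The representation $\pi$ is a quotient of $\delta\rtimes\pi_1$, and we claim that it is a quotient of $\rho_{-x}\times\delta'\rtimes\pi_1$. For the letter $\op$ this is clear. For $\cl$, it is a quotient of $\delta'\times\rho_x\rtimes\pi_1$; now \eqref{E:irr} applies to $\pi_1$, and $\rho_{-x}$ commutes with $\delta'$.

Since $\Jac_x(\delta'\rtimes\pi_1)=0$, we get $\varepsilon_x(\pi)=1$, and $\Jac_x\pi$ is an irreducible quotient of $\delta'\rtimes\pi_1$. The only such quotient is $\pi'$.
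\end{proof}

Now let $N$ be tempered, and let $(\pi,\sigma)$ correspond to the distinguished character. By Lemma \ref{L:sign}, two letters $\bl$ have the same sign if and only if an even number of $\wh$ lie between them. Moreover, no sign changes when letters are moved, as long as no $\bl$ crosses a $\wh$.

\begin{prop}\label{P:word}
The rest of $M$ and $N$ being fixed, $m(\pi,\sigma)$ depends only on the word $w_\rho$, and not on its realization.
\end{prop}

\begin{proof}
Any two realizations can be pushed to the right into a common one by steps of the following kind: move the last letter at $x-1$ to $x$, when the sites $x-\frac12$ and $x$ are empty. By Lemma \ref{L:slide}, the two representations involved in such a step have the same $D_x$, and $d_x=0$ for both pairs. For the letter $\br$ one reads $D_{-x}$ and $d_{-x}$, and for $\wh$ one exchanges $\pi$ and $\sigma$. Now apply Theorem \ref{T:ineq}(b).
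\end{proof}

\section{Combinatorics of admissible words}

From now on, $X$ stands for a letter $\op$ or a covered $\bl$, and $Y$ for a letter $\cl$ or a covered $\bl$. We consider the following moves on a factor of a word:
\[
\begin{array}{ll}
{\rm(M1)} & \op\,\wh\ \longrightarrow\ \wh\,\op\\[3pt]
{\rm(M2)} & X\,\op\,\wh\,Y\ \longrightarrow\ X\,\wh\,Y\,\op\\[3pt]
{\rm(M3)} & X\,\wh\,\cl\,Y\ \longrightarrow\ \cl\,X\,\wh\,Y\\[3pt]
{\rm(M4)} & \br\,\wh\ \longrightarrow\ \wh\,\br\,,\qquad\br\,X\,\wh\ \longrightarrow\ X\,\wh\,\br\,,\qquad\br\,\cl\ \longrightarrow\ \emptyset\\[3pt]
{\rm(M5)} & \wh\ \longrightarrow\ \op\,\wh\,\cl\,,\quad\text{in a word without $\br$.}
\end{array}
\]
In (M2) and (M3), the $\wh$ on the left lies in at least two arcs. It follows that all the moves give words, and that only (M4) can uncover a $\bl$. No move takes a $\bl$ across a $\wh$. A sequence of moves (M1)--(M4) must stop, because each one either removes a $\br$ or lowers the number of arcs over some $\wh$.

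The number $\mu$ is the largest number of disjoint pairs consisting of an opening parenthesis and a later closing one. Deleting a parenthesis lowers it by $0$ or $1$, and deleting an adjacent pair $\op\,\cl$ lowers it by exactly $1$. We also note:
\begin{equation}\label{E:matched}
\parbox{0.82\textwidth}{if a factor without $\br$ ends at a point lying in no arc, then all its opening parentheses are matched.}
\end{equation}
Indeed, count from any opening parenthesis to the end of the factor. Each letter $\op$ is followed by the end of its arc. If we began at a covered $\bl$, an arc covering it supplies one more $\cl$.

A {\em double opening} is a factor $X\,\op$. A letter $\wh$ is {\em spare} if it is not immediately preceded by an $X$. A string is {\em flat} if each matched pair of its parentheses comes from a factor $X\,\wh\,Y$. The next lemma applies to any string of letters in which the covered $\bl$ have been marked.

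\begin{lemma}\label{L:comb}
Let $w$ be an admissible string, and let $z$ be a final part of $w$ without $\br$. Suppose that every opening parenthesis of $z$ is matched, except possibly that of a $\bl$ at the very end, and that no uncovered $\bl$ lies inside a matched pair of $z$.
\begin{enumerate}[(a)]
\item By moves {\rm(M1)--(M3)} inside $z$, all preserving admissibility, one can remove every double opening from $z$.
\item If $z$ has no double opening and no spare $\wh$, one can make it flat by moves {\rm(M3)}.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that (M2) and (M3) inside $z$ preserve admissibility. Take a factor containing all four letters. If a $\cl$ among them is erased, the string of parentheses does not change; in (M3), note that if $Y$ is erased then so is the $\cl$ before it. Otherwise the string changes by displacing an adjacent pair $\op\,\cl$. In both cases $\mu$ is unchanged.

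After (M2), a factor ending among the first three letters is an old factor, less at most one parenthesis. For a factor $v$ beginning at $Y$, we have $\mu(v)=\mu(X\,\wh\,v)-1$, which gives the inequality for $v$. The factors beginning next to $Y$ follow from this.

After (M3), a factor beginning among the last three letters is an old factor, less at most one parenthesis. Let $v$ be a factor ending with $\cl\,X$. If this $\cl$ is erased, $v$ has the string of an old factor. Otherwise $\mu(v)=\mu(v\,\wh\,Y)-1$. The factors ending next to $X$ follow from this.

(a) Take the last double opening $X\,\op$ of $z$. Call its second letter $\alpha$, and let $\beta$ be the parenthesis matched with $\alpha$. By admissibility, $\alpha$ and all later matched opening parentheses are immediately followed by a $\wh$.

If there is a spare $\wh$ between $\alpha$ and $\beta$, apply (M1) to $\alpha$. Only the factors beginning at $\alpha$ need to be checked. In such a factor, every other matched opening parenthesis has its own $\wh$, and if $\alpha$ is matched then the factor also contains the spare one.

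If there is no spare $\wh$, and no matched pair between $\alpha$ and $\beta$, apply (M2). If there is no spare $\wh$ but there are such pairs, the last innermost one is immediately followed by a closing parenthesis. This gives a factor $X\,\wh\,\cl\,Y$, to which we apply (M3). So a move is available as long as there is a double opening.

(b) If one matched pair contains another, (M3) applies as in the last case. It creates no double opening and no spare $\wh$.
\end{proof}

\section{Necessity of the conditions}

Let $(\pi,\sigma)$ be a distinguished pair as in Theorem \ref{T:main}. The representation $\pi$ is a quotient of $\tau\rtimes\pi_0$, where $\tau$ is the irreducible representation with parameter $G$. By Corollary \ref{C:mackey}(c), $\tau$ is generic and $(\pi_0,\sigma)$ is distinguished. By (P1), this gives (i) and the first half of (ii).

If $M_{\rm bad}\ne0$, then $N$ has good parity. Choose the $\delta_i$ of exponent $\geq0$. Lemma \ref{L:delete}(b) excludes links in which one of the two segments has exponent $0$. Suppose that $\delta_i$ is linked to $\delta_j^*$, both $\delta_i$ and $\delta_j$ having positive exponent, and write $G=G_1\times\delta_j$. The standard module $\delta_j\rtimes\pi_0$ has a generic parameter, so it is irreducible [GI, Proposition 9.1]. Hence the intertwining operator on $G\rtimes\pi_0$ factors through $\tau'\rtimes\pi_0$, where $\tau'$ is the image of $G_1\times\delta_j^*\to\delta_j^*\times G_1$, which is not generic. A constituent of a derivative of $\tau'_{1/2}$ either has positive exponent or involves a cuspidal representation which is not good. So Proposition \ref{P:mackey}(a) applies and $m(\tau'\rtimes\pi_0,\sigma)=0$, a contradiction. This proves (ii).

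Suppose that (iii) fails. Take a counterexample in which $G$ has as few segments as possible, and a shortest factor $u$ of its word with $|u|_\wh<\mu(u)$.

{\em The factor $u$ contains no $\br$.} Otherwise, write $u=u_1\br u_2$ with no $\br$ in $u_1$. If this $\br$ lies inside another arc, that arc contains the whole arc of the $\br$. Deleting its segment then uncovers no $\bl$ and does not change $\mu(u)$, so Lemma \ref{L:delete}(a) gives a smaller counterexample. If it lies in no other arc, then $\mu(u)\le\mu(u_1)+\mu(u_2)$ by \eqref{E:matched}, contrary to the choice of $u$.

By minimality, $\mu(u)=|u|_\wh+1$ and $u=X\,v\,Y$, where the opening parenthesis of $X$ is matched with the closing parenthesis of $Y$. Otherwise $u$ could be shortened, or cut into two shorter factors on which $\mu$ and $|\cdot|_\wh$ add. By \eqref{E:matched}, every $\bl$ in $u$ is covered.

{\em We do not have $u=\bl\,\bl$.} By Proposition \ref{P:word} we could put these two letters at the same site $e$. Then $\pi_0\subset[-e,e]_\rho\rtimes\pi_0'$, and $[-e,e]_\rho$ is linked to a segment of $G$. This contradicts Lemma \ref{L:delete}(b).

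Now insert a fictitious letter $\wh$ after $X$. The resulting string $u^+$ is admissible, and has exactly $\mu(u)$ letters $\wh$. By Lemma \ref{L:comb}(a) we can remove its double openings. After that every matched opening parenthesis is followed by a $\wh$, so no $\wh$ is spare. By Lemma \ref{L:comb}(b), we can then make the string flat.

The fictitious letter is never the only $\wh$ between two consecutive $\bl$ of $u^+$. Indeed, if $v$ is empty, this is the case just excluded. If not, minimality forces $v$ to begin with $\op$, and forces a true $\wh$ between this $\op$ and the next $\bl$. Consequently, whenever the letters $X$ and $Y$ of a move (M2) or (M3), or of a matched pair of the flat string, are both $\bl$, they have opposite signs.

By Proposition \ref{P:word}, we may assume that the letters of $u$, and no others, lie in a long interval $[p,q]$, away from its ends. Let $I=\{p+1,\dots,q\}$. We now disregard the letters $\wh$ and follow the representation $\pi$ through the moves. Shifting letters within $I$ is a succession of steps as in Lemma \ref{L:slide}(a), and their inverses. The move (M1) does nothing. The moves (M2) and (M3) are given by Lemma \ref{L:pass}, after we bring $X$ and $Y$ to adjacent sites. By Proposition \ref{P:rank}(a), none of this changes $r_I$.

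Place the letters of the flat string on consecutive sites of $I$. Each has $c_x=1$ and $\varepsilon_x\le1$. By Lemma \ref{L:blocked}, $\varepsilon_x=0$ at the $\mu(u)$ letters which close a matched pair. Parts (b) and (c) of Proposition \ref{P:rank} therefore give
\[ \mu(u)\le r_I(\pi)\le|u|_\wh. \]
This contradiction proves (iii).

\section{Sufficiency of the conditions}

Assume now (i) and (ii) of Theorem \ref{T:main}. By Proposition \ref{P:word}, it makes sense to call the word $w_\rho$ distinguished, the rest of the parameters being fixed.

\begin{prop}\label{P:moves}
If $w\to w'$ is one of the moves {\rm(M1)--(M5)} and $w'$ is distinguished, then so is $w$.
\end{prop}

\begin{proof}
We choose realizations in which the letters of the move lie at the sites $x-1$, $x-\frac12$ and $x$, with $x$ large, and all other letters are far from these. Let $\pi$ and $\pi'$ correspond to $w$ and $w'$. The representation $\sigma$ is the same for both.

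(M1) Let $\delta=[-x,b]_\rho$ be the segment of the letter $\op$ in $\pi'$, and let $\pi_1$ be obtained by deleting it. By Lemma \ref{L:slide}(a), $\Jac_x\pi'=\pi$. So by adjunction the surjection
\[ \rho_{-x}\times\delta'\rtimes\pi_1\longrightarrow\delta\rtimes\pi_1\longrightarrow\pi' \]
factors through $\rho_{-x}\rtimes\pi$. By Corollary \ref{C:mackey}(d) and naturality, $\B(\pi,\sigma)$ maps onto $\B(\pi',\sigma)$.

(M2) and (M3) Put $X$ at $x-1$ and $Y$ at $x$. If both are $\bl$ their signs are opposite, so Lemma \ref{L:pass} applies. The representation with two letters at $x$ has $d_x=1+0-2+1=0$, and its derivative $D_x$ is the other one. Apply Theorem \ref{T:ineq}(b).

(M4) The letter $\br$ is at $x-1$ in $\pi$. It is at $x$ in $\pi'$, or in the third case the segment $\rho_x$ has been removed. As in Lemma \ref{L:slide}(b), $\varepsilon_{-x}(\pi)=1$ and $D_{-x}\pi=\pi'$. We have
\[ d_{-x}(\pi,\sigma)=1+\varepsilon_{x-1/2}(\sigma)+c_{x-1}(\pi)-c_{x-1/2}(\sigma). \]
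In the first and third cases this is $0$, and Theorem \ref{T:ineq}(b) applies.

In the second case, $X$ is at $x-1$. We have $\varepsilon_{-x}(\pi')=0$ and $c_{-x}(\pi')=c_{-x-1/2}(\sigma)=-1$. By Corollary \ref{C:gamma}, it suffices to show that the family $\ell_s$ attached to $(\pi',\sigma)$ is regular at $s=-x$. Let $\sigma'=\Jac_{x-1/2}\sigma$; it is tempered, and its $\wh$ has moved across $X$.

If $X=\bl$, then $(\pi',\sigma')$ violates (i), by Lemma \ref{L:sign}. So the cokernel of $j$ vanishes at $-x$, and there is no pole.

If $X=\op$, write $\pi'$ as a quotient of $\delta'\rtimes\pi_1$, where $\delta'$ is the segment of $X$, and pull the family back to $\rho_s\times\delta'\rtimes\pi_1$. Over the local ring $\mathcal O$ at $s=-x$, with parameter $t$, we have an exact sequence
\[ \mathcal O\xrightarrow{\ j\ }\B(\rho_s\times\delta'\rtimes\pi_1,\sigma)\longrightarrow\B(\delta'\rtimes\pi_1,\sigma')\longrightarrow0. \]
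The last term has length at most $1$, by Corollary \ref{C:mackey}(c). If $\ell_s$ had a pole, it would identify the middle term with $t^{-1}\mathcal O$, and $j$ would vanish at $s=-x$. This contradicts Corollary \ref{C:mackey}(d).

(M5) The segment $\delta=[-x+1,x]_\rho$ precedes every segment of $G$ to which it is linked. So $\delta\times G$ has a generic quotient, and this is the representation $G'$ attached to $w'$, since the two have the same cuspidal support. Apply Lemma \ref{L:delete}(a).
\end{proof}

\begin{lemma}\label{L:flat}
Any admissible word can be transformed by moves into a word whose arcs are disjoint, each of the form $\op\,\wh\,\bl\,\wh\cdots\bl\,\wh\,\cl$.
\end{lemma}

\begin{proof}
Let $z$ be the part of the word after the last $\br$, or the whole word if there is none. By \eqref{E:matched} and Lemma \ref{L:comb}(a), we may assume that $z$ has no double opening. Then every $X$ in $z$ is followed by a $\wh$. If there is a $\br$, one of the moves (M4) applies to the last one. It preserves admissibility, since the string of each new factor is obtained by deletions from that of an old factor with the same letters $\wh$.

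Repeating this, we reach a word with no $\br$ and no double opening. Apply (M5) to every spare $\wh$. There is still no double opening, no $\wh$ is spare, and every $X$ is followed by a $\wh$. Lemma \ref{L:comb}(b) now gives a flat word, which has the stated form.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{T:main}:} Assume (i), (ii) and (iii). By Proposition \ref{P:moves}, applied to each $\rho$ in turn, we may assume that every word is as in Lemma \ref{L:flat}. Realize each arc on consecutive sites of $\frac12\Z$, with one letter at each site, away from $0$ and from the other letters.

By Corollary \ref{C:mackey}(c) and (P1), the pair $(G\rtimes\pi_0,\sigma)$ is distinguished. So some constituent $\pi'$ of $G\rtimes\pi_0$ forms a distinguished pair with $\sigma$, and we must show that $\pi'=\pi$. By the previous section, $(\pi',\sigma)$ satisfies (i), (ii) and (iii). The parameter $M'$ of $\pi'$ has the infinitesimal character of $M$. A generic parameter is the open orbit for its infinitesimal character [CDFZ], so $M'_{\rm bad}=M_{\rm bad}$.

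For $0<x\in\Lambda_\rho$, let $h_x$ be the number of arcs over $x-\frac12$. It is the multiplicity of $\rho_x$ in $G$, less that of $\rho_{-x}$. Hence $n_x-h_x$ has the parity of the number of $\bl$ at sites $\geq x$. By Lemma \ref{L:sign}, the sign of a $\wh$ at $x-\frac12$ is therefore $(-1)^{h_x}$, times a factor depending only on $x$ and the infinitesimal character. These signs are those of $\sigma$, for both $\pi$ and $\pi'$.

Now $h_x(\pi)\le1$, and whenever $h_x(\pi)=1$ there is a $\wh$ at $x-\frac12$. In that case $h_x(\pi')$ is odd. Thus
\[ h_x(\pi')\geq h_x(\pi)\qquad\text{for all $\rho$ and $x$.} \]
The sum of the coordinates of the Langlands exponent is $\sum_\rho\dim\rho\cdot\sum_xx\,h_x$, plus a term depending only on $M_{\rm bad}$. By Langlands' lemma [BW, XI.2.13], this sum is no larger for $\pi'$ than for $\pi$. Hence $h_x(\pi')=h_x(\pi)$ for all $\rho$ and $x$.

The word of $\pi'$ has no $\br$. Indeed, a $\br$ would lie at a site of an arc of $\pi$, where $c_x=1$. That site has no $\cl$, by (ii), and no $\op$, because $h_{x+1}\le1$. So it would have two covered $\bl$, contrary to (iii).

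It follows that $\pi'$ has exactly one letter at each site of $\Lambda_\rho$ in an arc of $\pi$, and this letter is determined by $h_{x+1}-h_x$. At every other site it has only letters $\bl$, and their number is $c_x$. So $M'=M$. The only constituent of $G\rtimes\pi_0$ with the Langlands exponent of $\pi$ is $\pi$ itself. Therefore $\pi'=\pi$ and $m(\pi,\sigma)=1$. \qed

\vskip 10pt
\noindent{\bf Remark:} Theorem \ref{T:ineq} holds for all irreducible pairs. In the rest of the argument, the temperedness of $\sigma$ enters first through Corollary \ref{C:mackey}(c), which forces $G$ to be generic. When both representations are non-tempered, both can have linked segments, and we do not know what should replace admissibility.

\end{document}
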